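\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Min-Sum Clustering of Separated Instances\\ (with and without Outliers)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clustering instance is separated if $k-1$ clusters cost noticeably more than $k$
clusters. For $k$-median and $k$-means, any constant separation yields an approximation
scheme. We show that this fails for min-sum clustering. In a metric space, the problem is
NP-hard to approximate within any factor below $1+2/e\approx 1.736$, even if $k-1$
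clusters cost $n^{\Omega(1)}$ times more than $k$ clusters, and even if the algorithm may
discard $n^{0.99}$ of the $n$ points. For squared Euclidean distance, the same holds with
the factor $1.65$ under the Johnson Coverage Hypothesis, and with $1.057$ unconditionally.
The corresponding published bounds, for unrestricted instances, are $1.415$, $1.327$, and
$1.056$. We also show that this hardness vanishes if a constant fraction of the points may
be discarded. For any constant separation, any $\eps>0$, and arbitrary $k$, we cluster
$(1-\eps)n$ points in polynomial time, paying no more than the optimum for all $n$ points.
\end{abstract}

\section{Introduction}

In min-sum $k$-clustering, $n$ points are to be split into $k$ clusters so that the total
distance between pairs of points that share a cluster is as small as possible. We study
the metric case, and the $\ell_2^2$ case of squared Euclidean distance. Both $k$ and the
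dimension are part of the input. Following Ostrovsky et al.~\cite{ORSS06}, call an instance
$\delta$-{\em separated} if the optimal cost with $k-1$ clusters is at least $1+\delta$
times the optimal cost with $k$ clusters. Our main result is that the metric case is
NP-hard to approximate within any factor below $1+2/e$, even for $\delta=n^{\Omega(1)}$.
In the $\ell_2^2$ case we get the factor $1.057$, and $1.65$ under the Johnson Coverage
Hypothesis (JCH) of~\cite{CKL22}. These bounds hold against algorithms that discard
$n^{1-\eta}$ outliers, for any fixed $\eta>0$. That allowance cannot be raised to $\eps n$:
for all constants $\delta,\eps>0$, we give a polynomial time algorithm that discards at
most $\eps n$ points of a $\delta$-separated instance and pays at most the optimum.

Separation expresses the assumption that $k$ is the right number of clusters for the data.
For center-based criteria, it removes the hardness of approximation. Awasthi, Blum, and
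Sheffet~\cite{ABS10} gave a PTAS for metric $k$-median and for Euclidean $k$-means for
every constant $\delta>0$, and local search achieves the same~\cite{CS17}. Algorithms for
separated instances are also used in the worst case, to dispose of a few excess
centers~\cite{CGLSS25}.

For min-sum clustering, approximation schemes are known for fixed or slowly growing
$k$~\cite{FKKR03,KLRSZ25,KLRSZ26}. Other notions of stability have been studied.
Approximation stability allows one, under further restrictions, to label most of the points
correctly~\cite{BBG09,BB09}. Strong enough perturbation resilience allows an exact
solution~\cite{BL12}, and weak resilience does not~\cite{BR14}. We know of no earlier
result for separated instances with arbitrary $k$.

In the worst case, the metric problem has an $O(\log n)$ approximation~\cite{BCR01,BFSS15}.
Banerjee, Ostrovsky, and Rabani~\cite{BOR21} obtained the factor $O(1/\eps^3)$ in both
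cases by discarding an $\eps$ fraction of the points, and posed the challenge of closing
the gap between the upper and lower bounds. The best published lower bounds that we know
are $1.415$ in the metric case~\cite{CKL21} and, in the $\ell_2^2$ case, $1.056$
unconditionally and $1.327$ under a dense and balanced strengthening of
JCH~\cite{KLRSZ25}. We raise all three, on instances that one would expect to be easy. Our
two results together also show that the outliers of~\cite{BOR21} can change the complexity
of the problem. We do not close the gap, and we do not know if $1+2/e$ is tight for
separated instances.

The earlier lower bounds hide the location of the clusters. In our instances the locations
are obvious, and what is hard to find is the {\em sizes}. A point pays its distance to a
cluster times the size of that cluster. We place a heavy group of points at every facility
of a facility location instance, and allow exactly one cluster per group. Next to each
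group we put a much larger crowd of points. The crowd can join the group almost for free,
but this makes the cluster too large for any client to afford. The crowd can also move, at
a price, into even larger clusters nearby. That price acts as the cost of opening the
facility.

This gives only the hardness of facility location, $1.463$~\cite{GK99}, because an
algorithm pays the same price per facility as the optimum does. So we recurse. The crowd is
itself the set of clients of a miniature copy of the hard instance, and to move it one must
solve that copy. A copy costs almost nothing as long as its crowd stays in place. Now the
algorithm overpays for every facility that it opens. As the depth grows, the gap converges
to the hardness of {\em Lagrange multiplier preserving} approximation of facility
location, which is $1+2/e$ in a general metric~\cite{JMS02}. The construction preserves the
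geometry, so any such lower bound in $\ell_2^2$ also carries over to min-sum clustering.

The points that bear the cost in this construction are few compared with the clusters next
to them. Our algorithm shows that this is the only obstacle. As in~\cite{ABS10}, we use the
fact that all but a constant number of the optimal clusters are very cheap. In the spirit
of~\cite{BBG09,BB09}, we peel off dense balls, larger ones first. The ball that stands for
a cheap cluster may pick up foreign points. We show that the optimum pays much more for
these points than we do, unless the cluster lies next to a far larger one. Each large
cluster has at most one such neighbor in every scale of sizes, so these neighbors can all
be discarded. The few clusters of linear size are handled by weak regularity~\cite{FK99}.

Section~\ref{sec: def} collects definitions and the results that we rely on.
Section~\ref{sec: red} presents the reduction and the main result, Theorem~\ref{thm: hard}.
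Section~\ref{sec: alg} presents the algorithm and its guarantee, Theorem~\ref{thm: alg}.
Both are analyzed in Section~\ref{sec: proof}.

\section{Definitions and Preliminary Claims}\label{sec: def}

An instance consists of a set $X$ of $n$ points, some of which may coincide, a distance
$d$, and an integer $k\ge 2$. The distance is either a metric or $d(x,y)=\|x-y\|_2^2$.
Either way, it satisfies
\begin{equation}\label{eq: triangle}
d(x_0,x_j)\le j\cdot\sum_{i=1}^j d(x_{i-1},x_i).
\end{equation}
For $Y\subset X$, put $\cost(Y)=\frac12\sum_{x,y\in Y}d(x,y)$. A $k$-{\em clustering} is a
collection of at most $k$ disjoint subsets of $X$, and its cost is the sum of their costs.
It {\em discards} the points that it does not cover. Let $\opt(X,k)$ be the least cost of
a $k$-clustering that discards nothing. The instance is $\delta$-separated if
$\opt(X,k-1)\ge(1+\delta)\opt(X,k)$.

\begin{proposition}\label{pr: glue}
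Let $(V_1,d_1)$ and $(V_2,d_2)$ have exactly one common point $p$. Extend the two
distances to $V_1\cup V_2$ by $d(x,y)=d_1(x,p)+d_2(p,y)$ for $x\in V_1$, $y\in V_2$. If
both spaces are metric, or both are $\ell_2^2$, then so is the union.
\end{proposition}

\begin{proof}
In the metric case, $d$ is a shortest path distance. In the $\ell_2^2$ case, move $p$ to
the origin and give the two spaces disjoint sets of coordinates.
\end{proof}

We also scale distances by rationals $a/b$, with $a,b$ polynomially bounded. In the
$\ell_2^2$ case this is done by repeating each coordinate $ab$ times and dividing by $b$,
so the coordinates stay rational.

A {\em gadget} consists of disjoint nonempty sets $F$ of facilities and $J$ of clients, an
integer $1\le\kappa\le|F|$, and a distance $d_0$ on $F\cup J$. All distances are at most a
constant $\Delta$, and each facility is at distance at least $1$ from every other point.
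For $S\subset F$, put
$$
\conn(S)=\frac{1}{|J|}\sum_{j\in J}d_0(j,S),
$$
where $d_0(j,S)=\min_{i\in S}d_0(j,i)$ and $d_0(j,\emptyset)=\Delta$. Thus
$1\le\conn(S)\le\Delta$. The gadget is {\em good} if $\conn(S)=1$ for some $S$ of size
$\kappa$. It is $(\rho,\nu)$-{\em bad} if
\begin{equation}\label{eq: bad}
\conn(S)+\nu\cdot\frac{|S|}{\kappa}\ge\rho+\nu\qquad\hbox{for all }S\subset F.
\end{equation}

Our gadgets come from coverage problems. There, $F$ is a family of subsets of $J$, and
$u(S)$ denotes the fraction of $J$ that $S\subset F$ leaves uncovered. A {\em yes-instance}
has $\kappa$ sets that cover $J$. The first assertion below is Feige's
theorem~\cite{Fei98}, in the form given in~\cite{FLT04,EFS24}. The second is
from~\cite{CKL22}.

\begin{proposition}\label{pr: coverage}
For every $\eps>0$, the following problems are NP-hard.
\begin{enumerate}
\item Distinguishing yes-instances from instances in which
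$u(S)\ge e^{-|S|/\kappa}-\eps$ whenever $|S|\le2\kappa$.
\item Distinguishing yes-instances from instances in which $u(S)\ge\frac18-\eps$ whenever
$|S|\le\kappa$, where $F$ and $J$ are the vertices and the edges of a $3$-uniform
hypergraph, and a vertex covers the edges that contain it.
\end{enumerate}
\end{proposition}

JCH~\cite{CKL22} asserts that for every $\eps>0$ there is an integer $z$ for which the
following is NP-hard. Let $J$ be a family of $z$-subsets of a ground set, let $F$ consist
of its $(z-1)$-subsets, and let a set cover its supersets. Distinguish yes-instances from
instances in which $u(S)\ge\frac1e-\eps$ whenever $|S|\le\kappa$.

\begin{lemma}\label{lm: gadgets}
Consider one of the following three settings.
\begin{enumerate}
\item The metric case, with $\rho^*=1+\frac2e$.
\item The $\ell_2^2$ case, with $\rho^*=1+\frac{1}{41}e^{6/7}>1.057$.
\item The $\ell_2^2$ case, assuming JCH, with $\rho^*=1+\frac{2}{e-1}e^{-1/(e-1)}>1.65$.
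\end{enumerate}
For every $\rho\in(1,\rho^*)$ there are rational constants $\Delta,\nu>0$ such that it is
NP-hard to distinguish good gadgets from $(\rho,\nu)$-bad gadgets.
\end{lemma}

\begin{proof}
We use the standard embeddings~\cite{GK99,CKL22}, in which $d_0(j,i)=1$ if $i$ covers $j$,
and $d_0(j,i)\ge1+g$ otherwise. In the first setting, the remaining client-facility
distances are $3$ and all other distances are $2$, so $g=2$. In the second, map an edge to
its indicator vector, map a vertex to $\frac74$ times its unit vector, and scale the
distances by $\frac{16}{41}$. This gives $g=\frac{56}{41}$. In the third, map all the sets
to their indicator vectors, so $g=2$. Take $\Delta\ge1+g$. Yes-instances give good gadgets,
and always $\conn(S)\ge1+g\cdot u(S)$.

Write $\gamma=|S|/\kappa$. Suppose that the no-instances satisfy
\begin{equation}\label{eq: line}
u(S)\ge m(\gamma_0-\gamma)-\eps\qquad\hbox{for all }S\subset F,
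\end{equation}
for constants $m>0$ and $\gamma_0$. Then~\eqref{eq: bad} holds for $\nu=gm$ and every
$\rho\le1+gm(\gamma_0-1)-g\eps$. As $u(S)\ge0$, inequality~\eqref{eq: line} is trivial for
$\gamma\ge\gamma_0$, and it remains true if $m$ is rounded down to a nearby rational. In
the first setting it holds with $m=1/e$ and $\gamma_0=2$, because
$e^{-\gamma}\ge(2-\gamma)/e$.

In the other two settings we only know that $u(S)\ge u_1$ for $\gamma\le1$, where $u_1$ is
$\frac18-\eps$ or $\frac1e-\eps$. Put $\gamma_0=1/(1-u_1)$ and $m=u_1e^{2-\gamma_0}$. We
may assume that $J$ has a fractional cover of weight $\kappa$, as otherwise linear
programming exposes the no-instance. Hence, for every subset of $J$, some set in $F$ covers
a $1/\kappa$ fraction of it. If $\gamma\le1$, completing $S$ greedily to $\kappa$ sets
shows that $u_1\le u(S)e^{\gamma-1}$. Using $e^x\ge ex$, we get
$u(S)\ge u_1e^{1-\gamma}\ge m(\gamma_0-\gamma)$. If $\gamma>1$, some $\kappa$ sets of $S$
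cover at least a $1/\gamma$ fraction of what $S$ covers. Therefore,
$$
u(S)\ge1-\gamma(1-u_1)=(1-u_1)(\gamma_0-\gamma).
$$
This implies~\eqref{eq: line}, since $m/(1-u_1)=(\gamma_0-1)e^{2-\gamma_0}\le1$. In each
setting, $1+gm(\gamma_0-1)$ tends to $\rho^*$ as $\eps\to0$.
\end{proof}

The algorithm uses the weak regularity lemma of Frieze and Kannan~\cite{FK99}, which is
made deterministic in~\cite{AN06}. The partition below is the one generated by the row
sets and column sets of their cut decomposition.

\begin{proposition}\label{pr: regularity}
Fix $\xi>0$. Given $W:X\times X\to[0,1]$, one can compute in polynomial time a partition
of $X$ into $2^{O(1/\xi^2)}$ parts with the following property. If $Y,Y'\subset X$ have
the same number of points in every part, then
$\left|\sum_{x,y\in Y}W(x,y)-\sum_{x,y\in Y'}W(x,y)\right|\le\xi n^2$.
\end{proposition}

\section{The Reduction}\label{sec: red}

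The reduction takes a gadget and produces an instance $(X,k)$. It depends on rational
constants $\rho>1$, $\nu>0$, $\eta\in(0,1)$, and $\eps\in(0,\frac{1}{3\Delta})$, and on a
constant depth $T\ge1$.

We arrange copies of the gadget in a tree. There is one copy at level $0$, the root. For
every $t<T$, every facility $i$ of a level $t$ copy has its own {\em child} copy at level
$t+1$, and $i$ is called the {\em parent} of that copy. The number of clusters is the total
number of facilities,
$$
k=|F|+|F|^2+\cdots+|F|^{T+1}.
$$
Put $\mu=\frac{\nu}{\rho+\nu}$. The unit of cost at level $t$ is
$$
U_t=\left(\frac{\mu}{\kappa}\right)^t\hbox{ for }t<T,\qquad U_T=\frac{\nu}{\kappa}\cdot U_{T-1}.
$$
Let $M$ be the least integer that is at least $10$, $k$, $|J|$, $1/\eps$,
$2\Delta(\rho+\nu)+1$, and all the numbers $U_t$ and $1/U_t$. Starting with $w_0=1$, define
\begin{equation}\label{eq: params}
h_t=M^9w_t^2,\qquad w_{t+1}=M^3w_th_t,\qquad s_t=\frac{U_t}{w_th_t},\qquad
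\ell_t=\frac{M^6}{h_t}.
\end{equation}
Notice that $\Delta s_t\le\ell_t$.

Inside a level $t$ copy, the distance is $s_t\cdot d_0$. If $t\ge1$, one arbitrary point of
the copy is joined to the parent by a {\em stem}, a two-point space with distance $\ell_t$.
All other distances are obtained by adding distances along the tree, as in
Proposition~\ref{pr: glue}. So the resulting space is of the same type as the gadget.

In a level $t$ copy, each facility gets {\em mass} $h_t$ and each client gets mass
$w_t/|J|$. Let $H$ be the total mass, and let $N=|J|\cdot\lceil(MH)^{1/\eta}\rceil$. The
set $X$ has $N$ coinciding points for every unit of mass, so each point has mass $1/N$. We
call them {\em facility points} and {\em client points}. We have $n=NH=M^{O(1)}$, and $M$
is polynomial in the size of the gadget. In the analysis of the reduction, all costs are
divided by $N^2$. Thus two masses $m,m'$ at distance $d$ that share a cluster contribute
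$mm'd$.

\begin{theorem}\label{thm: hard}
Consider any of the three settings of Lemma~\ref{lm: gadgets}. For every
$\alpha\in[1,\rho^*)$ and every $\eta\in(0,1)$ there is $c>0$ for which the following
problem is NP-hard. Given an $n^c$-separated instance $(X,k)$, find a $k$-clustering that
discards at most $n^{1-\eta}$ points and costs at most $\alpha\cdot\opt(X,k)$.
\end{theorem}

\begin{proof}
Fix a rational $\rho\in(\alpha,\rho^*)$, and take $\Delta,\nu$ from
Lemma~\ref{lm: gadgets}. As $\mu<1$, we can choose $T$ and $\eps$ so that
$$
\alpha\cdot\left((\rho+\nu)\left(\frac1\rho+\mu^T\right)+\eps\right)<(1-3\eps\Delta)(\rho+\nu).
$$
We have $n^{1-\eta}\le NH/N^{\eta}\le N/M\le\eps N$, so the discarded points have mass at
most $\eps$. By Theorem~\ref{thm: reduction} below, the cost of the clustering tells good
gadgets from bad ones, and the instance is $(M-1)$-separated. Finally,
$M-1\ge n^c$ for a constant $c>0$.
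\end{proof}

We note that the loss from $1+2/e$ to $1.65$ in the third setting occurs only because JCH
says nothing about $|S|>\kappa$. If the first assertion of Proposition~\ref{pr: coverage}
holds for the set systems of JCH, then the same proof gives $1+2/e$ in the $\ell_2^2$ case.

\section{The Algorithm}\label{sec: alg}

The algorithm (see Algorithm~\ref{fig: alg} on page~\pageref{fig: alg}) gets a
$\delta$-separated instance and a parameter $\eps\le\frac1{10}$. We may assume that
$\delta\le1$. We may also assume that $n\ge1/\eps$ and $\opt(X,k)>0$, as the other
instances are easy to solve exactly. Put
$$
\theta=\frac{\eps}{300},\qquad\zeta=\frac{\eps\delta}{12},\qquad\tau_0=\frac{\eps^2\theta\delta}{4}.
$$
We enumerate over three guesses. The first is a power of two $\Lambda$, intended to satisfy
$\frac{\delta}{2}\opt(X,k)\le\Lambda\le\delta\opt(X,k)$. There are polynomially many
options, because $\opt(X,k)$ lies between the least nonzero distance and $n^2$ times the
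largest distance. The second is a threshold $\tau=\tau_0\zeta^j$, for an integer
$0\le j<\lceil1/\eps\rceil$. The third is a list of $q\le\min\{k,1/\tau\}$ points
$c_1,\dots,c_q\in X$, intended to be centers of the optimal clusters that have more than
$\tau n$ points. Given the guesses, put
$$
r=\frac{4\Lambda}{\eps\delta\tau^2n^2},\qquad B_i=\{x\in X:\ d(x,c_i)\le r\},
$$
and run the following three phases.

Phase 1 partitions $R=X\setminus\bigcup_iB_i$ into {\em candidates}. As long as
$R\ne\emptyset$, find the largest integer $s$ such that some $c\in X$ has at least $s$
points of $R$ within distance $\theta\Lambda/s^2$. (The value $s=1$ always qualifies.)
Make $s$ of these points a candidate, and remove them from $R$.

Phase 2 proposes the large clusters. Apply Proposition~\ref{pr: regularity} to
$W(x,y)=\min\{1,d(x,y)/(4r)\}$ with $\xi=\eps^2\tau^3/8$, and refine the partition by
membership in $B_1,\dots,B_q$. The number of parts is a constant. Enumerate over all tables
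that specify how many points of each part go to each of $q$ clusters. For every table that
can be realized by disjoint sets $Z_i\subset B_i$, $i=1,\dots,q$, choose one such
realization arbitrarily.

Phase 3 completes each proposal. Add to $Z_1,\dots,Z_q$ the cheapest collection of at most
$k-q$ candidates that brings the number of clustered points to at least $(1-5\eps)n$, if
there is one. The candidates are disjoint, so this is a dynamic program over the number of
chosen candidates and their total size.

Among all the clusterings that are generated, we keep the cheapest. Then, $\lceil\eps
n\rceil$ times, we discard the point whose total distance to the rest of its cluster is
the largest.

\begin{theorem}\label{thm: alg}
For all constants $\delta>0$ and $\eps\in(0,\frac1{10}]$, in the metric case and in the
$\ell_2^2$ case, Algorithm~\ref{fig: alg} runs in polynomial time. On a $\delta$-separated
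instance $(X,k)$, it returns a $k$-clustering that discards at most $7\eps n$ points and
costs at most $\opt(X,k)$.
\end{theorem}

\begin{proof}
There are polynomially many guesses and tables, which gives the running time. By
Theorem~\ref{thm: guess} below, the clustering that we keep costs at most
$(1+2\eps)\opt(X,k)$. Each of the final deletions multiplies the cost by at most $1-2/n$.
So the output costs at most $(1+2\eps)e^{-2\eps}\opt(X,k)\le\opt(X,k)$. It discards at most
$5\eps n+\lceil\eps n\rceil\le7\eps n$ points.
\end{proof}

\section{Proofs}\label{sec: proof}

We begin with the reduction, using the notation of Section~\ref{sec: red}. Its properties
are as follows.

\begin{theorem}\label{thm: reduction}
The instance $(X,k)$ satisfies the following assertions.
\begin{enumerate}
\item If the gadget is good, then $\opt(X,k)\le(\rho+\nu)\left(\frac1\rho+\mu^T\right)+\eps$.
\item If the gadget is $(\rho,\nu)$-bad, then every $k$-clustering that discards mass at
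most $\eps$ costs at least $(1-3\eps\Delta)(\rho+\nu)$.
\item For every gadget, $\opt(X,k-1)\ge M\cdot\opt(X,k)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lm: complete}
For every $S\subset F$ of size $\kappa$,
$\opt(X,k)\le\conn(S)\cdot(\rho+\nu)\left(\frac1\rho+\mu^T\right)+\eps$.
\end{lemma}

\begin{proof}
Form one cluster for every facility, containing all its points. Say that the root is
{\em used}, and that another copy is used if its parent lies in a used copy and belongs to
$S$ there. In a used copy, each client joins the nearest facility of $S$ in that copy. In
an unused copy, all the clients join the parent. Each cluster then contains clients of at
most one copy.

There are $\kappa^t$ used copies at level $t$. In each of them, the client-facility pairs
cost $w_th_ts_t\conn(S)=U_t\conn(S)$. Moreover,
$$
\sum_{t=0}^T\kappa^tU_t=\sum_{t<T}\mu^t+\nu\mu^{T-1}\le\frac{1}{1-\mu}+(\rho+\nu)\mu^T
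=(\rho+\nu)\left(\frac1\rho+\mu^T\right).
$$
The remaining pairs are negligible. In any level $t$ copy, the pairs of client points cost
at most $w_t^2\Delta s_t\le w_t^2\ell_t=M^{-3}$. In an unused copy, the pairs of a client
point and a point of the parent cost at most
$w_th_{t-1}(\ell_t+\Delta s_t)\le2w_t^2\ell_t=2M^{-3}$. There are at most $k\le M$ copies,
so all these pairs cost at most $3M^{-2}\le\eps$.
\end{proof}

\begin{lemma}\label{lm: rigid}
Consider a $k$-clustering that discards mass at most $\eps$ and costs at most $M^2$. It has
exactly $k$ clusters, and there is a bijection $i\mapsto\home(i)$ from the facilities to
the clusters such that $\home(i)$ contains at least a $1-\eps$ fraction of the points of $i$.
\end{lemma}

\begin{proof}
Let $i\ne i'$ be facilities at levels $t\le t'$, respectively. We claim that
$h_th_{t'}d(i,i')\ge M^6$. If they lie in the same copy, the left-hand side is at least
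$h_t^2s_t=U_th_t/w_t\ge M^8$. Otherwise, the path between them uses the stem of the copy of
$i'$, and the left-hand side is at least $h_{t'}\ell_{t'}=M^6$. Hence, no cluster contains
both a $\frac{1}{2k}$ fraction of one facility and an $\frac{\eps}{2k}$ fraction of
another, as this would cost at least $\frac{\eps}{4k^2}M^6\ge\frac14M^3>M^2$.

At most an $\frac{\eps}{2}$ fraction of any facility $i$ is discarded. So some cluster
contains at least a $\frac1{2k}$ fraction of $i$; call it $\home(i)$. By the above, the $k$
homes are distinct, so they are all the clusters. Each cluster other than $\home(i)$
therefore contains less than an $\frac{\eps}{2k}$ fraction of $i$, and the lemma follows.
\end{proof}

Fix a clustering as in Lemma~\ref{lm: rigid}. A facility $i$ at level $t<T$ is
{\em blocked} if $\home(i)$ contains mass at least $\Delta h_t$ of client points of the
child of $i$. For a copy $Q$, let $S_Q$ be the set of its facilities that are not blocked.
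The {\em price} of a clustered client point $x$ at level $t$ is $\frac1N\sum_yd(x,y)$,
where $y$ ranges over the points in the cluster of $x$ that are facility points, or client
points at levels greater than $t$. No pair is counted twice. So the cost of the clustering
is at least the sum of the prices, each weighted by the mass $1/N$ of its point.

\begin{lemma}\label{lm: price}
Let $x$ be a clustered point of a client $j$ in a level $t$ copy $Q$. Unless $x$ lies in
the home of the parent of $Q$, its price is at least $(1-\eps)h_ts_t\cdot d_0(j,S_Q)$.
\end{lemma}

\begin{proof}
Let $x\in\home(i)$. If $i\in S_Q$, the points of $i$ alone give the bound. In the three
remaining cases we show that the price is at least $\Delta h_ts_t$, which suffices.

If $i$ is a blocked facility of $Q$, the cluster contains mass $\Delta h_t$ of client
points at level $t+1$, all at distance at least $s_t$ from $x$. If $i$ lies in a copy below
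$Q$, then $d(x,i)\ge s_t$, and the mass of $i$ in the cluster is at least
$(1-\eps)h_{t+1}\ge\Delta h_t$.

Otherwise, $i$ is outside the subtree of $Q$ and is not the parent of $Q$. The path from
$x$ to $i$ passes through the parent. It then reaches another facility of the parent's
copy, or it traverses the stem of that copy. Thus,
$$
d(x,i)\ge\min\{s_{t-1},\ell_{t-1}\}=s_{t-1}=\frac{M^3U_{t-1}}{w_t}\ge\frac{M^2}{w_t}
\ge\frac{\Delta U_t}{w_t}=\Delta h_ts_t.
$$
The mass of $i$ in the cluster is at least $1$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: reduction}]
The first assertion is immediate from Lemma~\ref{lm: complete}. For an arbitrary gadget,
the same lemma gives $\opt(X,k)\le2\Delta(\rho+\nu)+1\le M$, whereas
Lemma~\ref{lm: rigid} gives $\opt(X,k-1)>M^2$. This proves the third assertion.

For the second assertion, we may assume that the cost is at most $M^2$, so
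Lemmas~\ref{lm: rigid} and~\ref{lm: price} apply. Say that the root is {\em active}, and
that another copy is active if its parent belongs to $S_Q$ for an active copy $Q$. Let $Q$
be active, at level $t$. The mass of its client points that are discarded is at most
$\eps\le\eps w_t$. If $t\ge1$, its parent is not blocked, so the mass of its client points
in the home of the parent is less than $\Delta h_{t-1}\le\eps w_t$. Lemma~\ref{lm: price}
applies to all its other client points. Therefore, the weighted prices in $Q$ add up to at
least
$$
(1-\eps)w_th_ts_t\conn(S_Q)-2\eps w_t\cdot\Delta h_ts_t\ge(1-3\eps\Delta)\cdot U_t\conn(S_Q).
$$
Let $V(Q)$ be the sum of the terms $U_{t'}\conn(S_{Q'})$ over the active copies $Q'$ in the
subtree of $Q$, where $t'$ is the level of $Q'$. It remains to show that
$V(\hbox{root})\ge\rho+\nu$.

An active copy at level $T$ has $V\ge U_T=\frac{\nu}{\kappa}U_{T-1}$. Now let $Q$ be active
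at level $t<T$, and assume by induction that every active copy at level $t+1$ has
$V\ge\frac{\nu}{\kappa}U_t$. There are $|S_Q|$ such copies below $Q$. By~\eqref{eq: bad},
$$
V(Q)\ge U_t\cdot\left(\conn(S_Q)+\nu\cdot\frac{|S_Q|}{\kappa}\right)\ge(\rho+\nu)U_t.
$$
For $t\ge1$ the right-hand side equals $\frac{\nu}{\kappa}U_{t-1}$, which continues the
induction. For $t=0$ it equals $\rho+\nu$.
\end{proof}

We turn to the algorithm, and switch to the notation of Section~\ref{sec: alg}. Write
$\opt=\opt(X,k)$.

\begin{theorem}\label{thm: guess}
On a $\delta$-separated instance, phase 3 generates a clustering of cost at most
$(1+2\eps)\opt$, for some choice of the guesses and the table.
\end{theorem}

Fix an optimal clustering, and fix a guess $\Lambda\in[\frac{\delta}{2}\opt,\delta\opt]$.
In what follows, $A,A',C$ denote optimal clusters, $a=|A|$, and $a'=|A'|$. For $x\in A$,
put $D(x)=\sum_{y\in A}d(x,y)$, so $\sum_{x\in X}D(x)=2\opt$. Merging two optimal clusters
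raises the cost by at least $\delta\opt$. Hence, by~\eqref{eq: triangle}, for all
$A\ne C$, $v\in A$, and $u\in C$,
\begin{equation}\label{eq: merge}
\Lambda\le\sum_{x\in A}\sum_{y\in C}d(x,y)\le3\bigl(|C|\cdot D(v)+a|C|\cdot d(u,v)+a\cdot D(u)\bigr).
\end{equation}
Let $c_A$ minimize $D$ over $A$, so $D(c_A)\le2\cost(A)/a$. Call $A$ {\em cheap} if
$\cost(A)\le\eps\theta\Lambda/2$. For a cheap $A$, put
$\core(A)=\{v\in A:\ d(v,c_A)\le\theta\Lambda/a^2\}$. By Markov's inequality and
by~\eqref{eq: triangle},
\begin{equation}\label{eq: core}
|\core(A)|\ge(1-\eps)a,\qquad
D(v)\le2\bigl(a\cdot d(v,c_A)+D(c_A)\bigr)\le\frac{4\theta\Lambda}{a}\ \hbox{ for }v\in\core(A).
\end{equation}

\begin{lemma}\label{lm: packing}
Let ${\cal A}$ be a family of cheap clusters, each of size at most $b$. Suppose that for
all $A,A'\in{\cal A}$ with $a\le a'$ there are $v\in\core(A)$ and $v'\in\core(A')$ with
$d(v,v')\le\Lambda/(8a^2)$. Then the clusters in ${\cal A}$ have at most $2b$ points in total.
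\end{lemma}

\begin{proof}
If $A\ne A'$ and $a\le a'<2a$, then~\eqref{eq: merge} and~\eqref{eq: core} give
$\Lambda\le36\theta\Lambda+\frac34\Lambda$, which is false. So any two sizes differ by a
factor of at least $2$.
\end{proof}

Say that a cheap cluster $A$ is {\em shadowed} by $C$ if $a<120\theta|C|$ and there are
$u\in C$ and $v\in\core(A)$ with
$$
D(u)<\frac{\Lambda}{6a},\qquad d(u,v)\le\frac{16\theta\Lambda}{a^2}.
$$

\begin{lemma}\label{lm: shadow}
The shadowed clusters have at most $\eps n$ points in total.
\end{lemma}

\begin{proof}
Let $A,A'$ be shadowed by the same $C$, with witnesses $u,v$ and $u',v'$, and let
$a\le a'$. Averaging $d(u,u')\le2(d(u,y)+d(y,u'))$ over $y\in C$ gives
$$
d(u,u')\le\frac{2(D(u)+D(u'))}{|C|}\le\frac{80\theta\Lambda}{a^2}.
$$
Thus $d(v,v')\le3(16+80+16)\theta\Lambda/a^2\le\Lambda/(8a^2)$, as $\theta\le1/3000$. By
Lemma~\ref{lm: packing}, the clusters shadowed by $C$ have at most
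$240\theta|C|\le\eps|C|$ points. Now sum over $C$.
\end{proof}

The intervals $(\zeta\tau n,\tau n]$, for the $\lceil1/\eps\rceil$ possible values of
$\tau$, are disjoint. Fix $\tau$ so that the optimal clusters with size in this interval
have at most $\eps n$ points in total. Call $A$ {\em large} if $a>\tau n$, and {\em small}
if $a\le\zeta\tau n$. Let $A_1,\dots,A_q$ be the large clusters, and fix the guess
$c_i=c_{A_i}$. Call $A$ {\em clean} if it is small, cheap, and not shadowed, and its core
is disjoint from $\bigcup_iB_i$.

\begin{lemma}\label{lm: clean}
The large clusters and the clean clusters together have at least $(1-4\eps)n$ points.
\end{lemma}

\begin{proof}
We lose at most $\eps n$ points to clusters that are neither large nor small, and at most
$\eps n$ points to shadowed clusters. At most $2\opt/(\eps\theta\Lambda)\le4/(\eps\theta\delta)$
clusters are not cheap, so the small ones among them have at most
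$4\tau_0n/(\eps\theta\delta)=\eps n$ points. Finally, consider the small cheap clusters
whose cores meet a given $B_i$. For any such $A$, two points of $B_i$ are at distance at most
$$
4r=\frac{16\Lambda}{\eps\delta\tau^2n^2}\le\frac{16\zeta^2\Lambda}{\eps\delta a^2}\le\frac{\Lambda}{8a^2}.
$$
By Lemma~\ref{lm: packing}, these clusters have at most $2\zeta\tau n$ points. Over all
$q\le1/\tau$ balls, this is at most $\eps n$.
\end{proof}

For a clean $A$, let $S_A$ be the first candidate of phase 1 that meets $\core(A)$.

\begin{lemma}\label{lm: candidates}
Distinct clean clusters $A$ have distinct candidates $S_A$. Moreover, $|S_A|\ge(1-\eps)a$, and
$$
\cost(S_A)\le\cost(A)+48\theta\cdot\sum_{u\in S_A\setminus A}D(u).
$$
\end{lemma}

\begin{proof}
When $S_A$ is chosen, all of $\core(A)$ is still in $R$, and it lies within distance
$\theta\Lambda/|\core(A)|^2$ of $c_A$. By the maximality of $s=|S_A|$, we have
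$s\ge|\core(A)|\ge(1-\eps)a\ge a/2$. Any two points of $S_A$ are therefore at distance at
most $4\theta\Lambda/s^2\le16\theta\Lambda/a^2$.

We claim that $D(u)\ge\Lambda/(6a)$ for every $u\in S_A\setminus A$. Let $C$ be the optimal
cluster of $u$, and let $v\in S_A\cap\core(A)$. If $a<120\theta|C|$, the claim holds
because $A$ is not shadowed. Otherwise,~\eqref{eq: merge} and~\eqref{eq: core} give
$$
\Lambda\le60\theta\Lambda\cdot\frac{|C|}{a}+3a\cdot D(u)\le\frac{\Lambda}{2}+3a\cdot D(u),
$$
and the claim holds again.

The pairs of $S_A$ that lie inside $A$ cost at most $\cost(A)$. The pairs that contain a
given $u\in S_A\setminus A$ cost at most $4\theta\Lambda/s\le8\theta\Lambda/a\le48\theta D(u)$.
This proves the cost bound. Lastly, suppose that $S_A=S_{A'}$ for clean clusters $A\ne A'$
with $a\le a'$. Then $S_A\setminus A$ contains a point $u\in\core(A')$. By~\eqref{eq: core},
$D(u)\le4\theta\Lambda/a$, contradicting the claim.
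\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: guess}]
Use the guesses fixed above. For a large cluster, $D(c_i)\le2\opt/|A_i|\le4\Lambda/(\delta|A_i|)$, so
$$
|A_i\setminus B_i|\le\frac{D(c_i)}{r}\le\frac{\eps\tau^2n^2}{|A_i|}\le\eps|A_i|.
$$
Take the table of the sets $A_i\cap B_i$, and let $Z_1,\dots,Z_q$ be the realization that
phase 2 chooses for it. Then $|Z_i|\ge(1-\eps)|A_i|$. On pairs inside $B_i$ we have
$d=4rW$. So, by Proposition~\ref{pr: regularity},
$$
\sum_{i=1}^q\bigl(\cost(Z_i)-\cost(A_i)\bigr)\le q\cdot2r\xi n^2\le\frac{\eps\Lambda}{\delta}\le\eps\opt.
$$
Add the candidates $S_A$ of the clean clusters. There are at most $k-q$ of them, and they
are disjoint from one another and from the balls $B_i$. By Lemmas~\ref{lm: clean}
and~\ref{lm: candidates}, the resulting clustering covers at least
$(1-\eps)(1-4\eps)n\ge(1-5\eps)n$ points, and it costs at most
$$
\opt+\eps\opt+48\theta\cdot\sum_{u\in X}D(u)=(1+\eps+96\theta)\opt\le(1+2\eps)\opt.
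$$
Phase 3 finds a completion that is at least as cheap.
\end{proof}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{SeparatedClustering}{$X,k,\delta,\eps$}
\For{every guess $\Lambda,\tau,c_1,\dots,c_q$}
\State $R,\ {\cal S}\gets X\setminus\bigcup_iB_i,\ \emptyset$
\While{$R\ne\emptyset$}\Comment{phase 1}
\State $S\gets$ a largest subset of $R$ that lies within distance $\theta\Lambda/|S|^2$ of some $c\in X$
\State $R,\ {\cal S}\gets R\setminus S,\ {\cal S}\cup\{S\}$
\EndWhile
\State compute the partition of Proposition~\ref{pr: regularity}, refined by $B_1,\dots,B_q$\Comment{phase 2}
\For{every realizable table}
\State choose disjoint sets $Z_i\subset B_i$ that realize it
\State add the cheapest collection of $\le k-q$ sets of ${\cal S}$ that reaches $(1-5\eps)n$ points\Comment{phase 3}
\State record the clustering, if there is such a collection
\EndFor
\EndFor
\State ${\cal C}\gets$ the cheapest recorded clustering
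\State discard from ${\cal C}$ a point of largest total distance to its cluster, $\lceil\eps n\rceil$ times
\State \Return ${\cal C}$
\EndProcedure
\end{algorithmic}
\caption{Algorithm \textsc{Separated-Clustering}}\label{fig: alg}
\end{algorithm}

\end{document}
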